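\documentclass[leqno,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bU}{\bar U}
\newcommand{\eps}{\varepsilon}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Quasilinear hyperbolic systems with convex constraints:\\
instantaneous loss of continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the local solvability of quasilinear symmetric hyperbolic systems
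whose solution is confined to a closed convex set $K$,
\[
\left\{
\begin{array}{l}
\partial_t g(U)+\sum_{j=1}^d\partial_j f_j(U)+\partial I_K(U)\ni h,\smallskip\\
U(0,\cdot)=U_0 .
\end{array}
\right.
\]
The problem is known to be well posed, for short times, when there is no
constraint and, for all times, when $g$ and $f_j$ are linear. We prove that
these two results have no common extension, even in the class of continuous
functions. If the fastest characteristic field is simple and genuinely
nonlinear, then for every smooth compact convex body $K$ of dimension at least
two there are $C^\infty$ data $(U_0,h)$ with no continuous solution on any time
interval. The same happens, without external forces, for the three-dimensional
Prandtl--Reuss equations with the von Mises criterion and any non-affine
pressure law. The obstruction is a tangency between $\partial K$ and a
characteristic direction. For $2\times2$ systems in one space variable we show
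that, in the absence of such a tangency, the problem is locally well posed in
the Lipschitz class.
\end{abstract}

\bigskip
\noindent\textbf{2020 AMS Subject Classification:} 35L86, 35L60, 35A01, 35L67, 74C05

\section{Introduction}

Linear symmetric hyperbolic systems were introduced by Friedrichs \cite{Fr} in
1954. Godunov \cite{Go} observed that many conservation laws of continuum
physics take a symmetric form in suitable variables. For such quasilinear
systems, smooth initial data produce a unique smooth solution on a short time
interval (see Kato \cite{Ka}). Shocks may appear later (Lax \cite{La}), but
only after a positive time.

In plasticity the stress must in addition stay in a convex set, and the
equations contain the normal cone of this set. Sadovskii \cite{Sa} wrote
elastoplastic dynamics as a variational inequality for a hyperbolic operator,
and Despr\'es \cite{De} proposed a weak formulation adapted to elastoplastic
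shocks. For linear systems with constant coefficients, Despr\'es, Lagouti\`ere
and Seguin \cite{DLS} proved that this formulation has a unique global solution
for $L^2$ data, and that $H^1$ regularity is propagated. In one space variable
their solution is therefore continuous whenever the data are smooth. Babadjian,
Mifsud and Seguin \cite{BMS} recovered it by penalizing the constraint. Dynamic
perfect plasticity with Hooke's law is by now well understood: see \cite{AL}
for existence, \cite{BM,BC} for the hyperbolic formulation in bounded domains,
and \cite{BGM} for Sobolev regularity.

Much less is known when the underlying system is nonlinear, as it is for a
solid whose pressure depends nonlinearly on the compression. Berthelin and
Bouchut \cite{BB} constructed weak solutions for one-dimensional gas dynamics
with a bound on the density. Ting \cite{Ti} determined the possible speeds of
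elastic--plastic boundaries in waves of combined stress. Howell, Ockendon and
Ockendon \cite{HOO} studied, by formal asymptotics, the shocks which occur when
the plastic wave speed approaches the elastic one. To our knowledge the basic
question has remained undecided: does the problem
\begin{equation}
\left\{
\begin{array}{l}
\partial_t g(U)+\displaystyle\sum_{j=1}^d\partial_j f_j(U)+\partial I_K(U)\ni h,
\quad t>0,\ x\in\R^d,\smallskip\\
U(0,\cdot)=U_0,
\end{array}
\right.  \label{P}
\end{equation}
have a regular solution for a short time whenever the data are smooth and $U_0$
takes values in $K$? The two existing methods do not combine. Kato's theory
needs a pointwise bound on $\nabla U$, whereas the convexity of $K$ gives an
estimate of $\nabla U$ in $L^2$ only.

We answer the question negatively. For a large class of systems, including the
Prandtl--Reuss equations with a nonlinear pressure law, there are smooth data,
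arbitrarily close to a constant equilibrium, for which (\ref{P}) has no
continuous solution in any neighbourhood of one initial point. The mechanism is
a resonance. Slow waves, or the source, bring the state to $\partial K$ along a
front which travels exactly at the fastest characteristic speed. The reaction
of the constraint then feeds a compressive fast wave, which accumulates at the
front. Let $b$ be the slope with which $\partial K$ is reached, and let
$\theta$ be the inward normal component of the fast eigenvector. We prove that
continuity can survive for a time of order $\theta/b$ at most. Near a point
where the eigenvector is tangent to $\partial K$, this time can be made to
vanish. Conversely, we prove that tangency is the only obstruction for
$2\times2$ systems in one space variable.

The proof uses the relative entropy method of Dafermos \cite{Da} and DiPerna
\cite{Di}. The idea of combining finite propagation speed with an integral
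inequality in order to exclude regular solutions comes from Sideris \cite{Si}.
The new ingredient is the choice of the comparison state. We displace it from
$\partial K$ along the fast eigenvector, with a small correction which detects
the constraint, and we localize in a layer of vanishing width behind the front.
No information on the shape of the plastic region is needed.

Section 2 contains the hypotheses, the notion of solution and the statements.
In Section 3 we derive an a priori inequality satisfied by every continuous
solution. Section 4 constructs data which violate it, and Section 5 proves the
existence and uniqueness result. An Annex collects three auxiliary results.

\section{Setting the problem}

The unknown $U$ takes values in $\R^n$. We write $x=(x_1,x')\in\R^d$ and
$\partial_j=\partial/\partial x_j$, and we make the following assumptions.

\begin{enumerate}
\item[$(H_1)$] $\cO\subset\R^n$ is open and convex,
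$G,F_1,\dots,F_d\in C^\infty(\cO)$, and $g=\nabla G$, $f_j=\nabla F_j$. The
symmetric matrix $g'(U)$ is positive definite for all $U\in\cO$.

\item[$(H_2)$] $K\subset\R^n$ is closed and convex, with nonempty interior, and
$\partial K\cap\cO$ is a $C^\infty$ hypersurface with outer unit normal $\nu$.
\end{enumerate}

\noindent Here $I_K$ is the convex indicator function of $K$, so that
$\partial I_K(U)$ is the cone of vectors $m$ with $m\cdot(U-k)\geq0$ for all
$k\in K$. The energy and its fluxes are
\[
\eta(U)=U\cdot g(U)-G(U),\qquad q_j(U)=U\cdot f_j(U)-F_j(U).
\]
For $k\in K$ we put $\eta^k=\eta-k\cdot g$ and $q_j^k=q_j-k\cdot f_j$.

\begin{definition}\label{def}
Let $Q=[0,T)\times\omega$, with $\omega\subset\R^d$ open. A test function is a
Lipschitz function $\Theta\geq0$ with compact support in $Q$. A measurable map
$U:Q\to K\cap\cO$, which locally takes its values in a compact subset of $\cO$,
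is a weak solution of (\ref{P}) in $Q$ if, for all $k\in K$ and all test
functions $\Theta$,
\begin{equation}
\iint_Q\Big[\eta^k(U)\partial_t\Theta+\sum_jq_j^k(U)\partial_j\Theta
+(U-k)\cdot h\,\Theta\Big]+\int_\omega\eta^k(U_0)\Theta(0,\cdot)\geq0.
\label{weak}
\end{equation}
It is a continuous solution if moreover $U\in C(Q)$ and $U(0,\cdot)=U_0$. We
say that (\ref{P}) has a continuous solution near the origin if it has one for
some $T>0$ and some $\omega\ni0$.
\end{definition}

\begin{remark}
If $g(U)=U$ and $f_j(U)=A_jU$, then $\eta^k$ and $q_j^k$ differ by constants
from $\frac12|U-k|^2$ and $\frac12A_j(U-k)\cdot(U-k)$, and (\ref{weak}) is the
definition of \cite{DLS}. In general, (\ref{weak}) is obtained by multiplying
(\ref{P}) by $U-k$. Thus every locally bounded (in $\cO$) function of class
$W^{1,1}_{loc}(Q)$ which satisfies (\ref{P}) almost everywhere is a weak
solution.
\end{remark}

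The negative results concern the fastest waves in the direction $x_1$.

\begin{enumerate}
\item[$(H_3)$] For every $U\in\cO$ the largest root $c(U)$ of
$\det(f_1'(U)-c\,g'(U))=0$ is simple and genuinely nonlinear. That is, there is
a vector $r(U)$ with
\[
f_1'r=c\,g'r,\qquad r\cdot g'r=1,\qquad\nabla c\cdot r>0 .
\]
\end{enumerate}

\noindent Then $c$ and $r$ are smooth. On $\partial K\cap\cO$ we define
\[
\theta(U)=-\nu(U)\cdot r(U).
\]

\begin{enumerate}
\item[$(H_4)$] There is a $C^\infty$ curve
$\mathcal Z:(-1,1)\to\partial K\cap\cO$ with $\theta(\mathcal Z(0))=0$ and
$\theta(\mathcal Z(s))>0$ for $0<s<1$.
\end{enumerate}

\begin{theorem}\label{general}
Assume $(H_1)$--$(H_4)$ and let $U_*=\mathcal Z(0)$. There exist
$U_0\in C^\infty(\R^d;K\cap\cO)$, equal to $U_*$ outside a compact set, and
$h\in C_c^\infty(\R^{1+d};\R^n)$, such that (\ref{P}) has no continuous
solution near the origin. For any $N$, the $C^N$ norms of $U_0-U_*$ and $h$ can
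be taken arbitrarily small.

If $n\geq2$ and $K$ is a compact subset of $\cO$, then $(H_4)$ follows from
$(H_1)$--$(H_3)$.
\end{theorem}

No source is needed in the main example. Consider an isotropic perfectly
plastic solid of unit density, at small strain, with velocity $v\in\R^3$ and
stress $-p\,\mathrm{Id}+S$, where $S$ is symmetric and trace free. Its motion
is governed by the Prandtl--Reuss equations
\begin{equation}
\left\{
\begin{array}{l}
\partial_tv+\nabla p-\operatorname{div}S=0,\smallskip\\
\partial_te(p)+\operatorname{div}v=0,\smallskip\\
\dfrac1{2\mu}\partial_tS-\dev\dfrac{\nabla v+\nabla v^T}2
+\partial I_{\{|S|^2\leq2\sigma_*^2\}}(S)\ni0 .
\end{array}
\right.  \label{PR}
\end{equation}
Here $\dev$ is the trace-free part, $\mu>0$ is the shear modulus and
$\sigma_*>0$ is the yield stress in shear. The compression $e$ is a $C^\infty$
function on an open interval, with $e'>0$; Hooke's law corresponds to an affine
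$e$. System (\ref{PR}) is of the form (\ref{P}), with $U=(v,p,S)$, $h=0$,
$K=\{|S|^2\leq2\sigma_*^2\}$ and
\[
G=\frac{|v|^2}2+\int^pe+\frac{|S|^2}{4\mu},\qquad F_j=p\,v_j-(Sv)_j .
\]
Let $\mathbf i,\mathbf j$ be the first two coordinate vectors of $\R^3$, and
let $J=\mathbf i\otimes\mathbf j+\mathbf j\otimes\mathbf i$.

\begin{theorem}\label{plastic}
Suppose that $e''(p_*)\neq0$ for some $p_*$, and let $U_*=(0,p_*,\sigma_*J)$.
There exists $U_0\in C^\infty(\R^3;K\cap\cO)$, equal to $U_*$ outside a compact
set and arbitrarily close to $U_*$ in any given $C^N$ norm, such that
(\ref{PR}) has no continuous solution near the origin. Near the origin $U_0$
depends only on $x_1$, and it is real analytic there if $e$ is real analytic.
The same statement holds for the plane wave problem, in which the unknowns
depend only on $(t,x_1)$.
\end{theorem}

\begin{remark}
For affine $e$ and $H^1$ data, the plane wave problem has a solution in
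$C([0,T];L^2)\cap L^\infty(0,T;H^1)$ by \cite{DLS}, and such a function is
continuous. By Theorem \ref{plastic}, this fails for every pressure law which
is not affine.
\end{remark}

For two equations in one space variable, tangency is the only obstruction.

\begin{theorem}\label{positive}
Let $n=2$, $d=1$, and assume $(H_1)$ and $(H_2)$. Suppose that
$\det(f_1'-c\,g')=0$ has distinct roots $c_1<c_2$ throughout $\cO$, with
eigenvectors $r_1,r_2$, and that
\begin{equation}
\nu\cdot r_1\neq0\quad\text{and}\quad\nu\cdot r_2\neq0\qquad
\text{on }\partial K\cap\cO. \label{trans}
\end{equation}
Let $U_0:\R\to K$ be Lipschitz, with values in a compact subset of $\cO$, and
let $h$ be bounded and Lipschitz. Then (\ref{P}) has a Lipschitz solution $U$
in $[0,T)\times\R$ for some $T>0$.

Moreover, let $\tilde U$ be a weak solution in $[0,T)\times\R$ with data
$(\tilde U_0,h)$, where $\tilde U$ and $\tilde U_0$ take values in a compact
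subset of $\cO$. There are constants $C,\Lambda$, depending on $U$, $T$ and
this compact set, such that for all $\rho>0$ and almost all $t\in(0,T)$,
\begin{equation}
\int_{|x|<\rho}|\tilde U-U|^2(t,x)\,dx\leq
C\int_{|x|<\rho+1+\Lambda T}|\tilde U_0-U_0|^2\,dx . \label{stab}
\end{equation}
In particular $U$ is unique in this class.
\end{theorem}

\begin{corollary}\label{iff}
Let $n=2$, $d=1$, and assume $(H_1)$ and $(H_2)$. Suppose that $c_1<c_2$, that
both fields are genuinely nonlinear, and that the functions $\nu\cdot r_i$ have
only simple zeros along $\partial K\cap\cO$. Then (\ref{P}) has a continuous
solution for a short time, for all data as in Theorem \ref{positive}, if and
only if (\ref{trans}) holds.
\end{corollary}

\begin{remark}
Theorems \ref{general} and \ref{plastic} do not exclude discontinuous weak
solutions, whose existence is not studied here. The data which we construct are
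special, and we do not claim that the phenomenon is generic.
\end{remark}

\section{A priori estimates along a characteristic front}

In this section $(H_1)$--$(H_3)$ hold. We compare a solution of (\ref{P}) with
a smooth plane wave of the unconstrained system. Let $\bU=\bU(t,x_1)$ be a
$C^\infty$ map from a neighbourhood of the origin of $\R^2$ into $\cO$, and let
\[
X'(t)=c\big(\bU(t,X(t))\big),\qquad X(0)=0,\qquad Z(t)=\bU(t,X(t)).
\]
We assume that, near the origin and for $t\geq0$,
\begin{equation}
\left\{
\begin{array}{ll}
(i) & \partial_tg(\bU)+\partial_1f_1(\bU)=h\quad\text{and}\quad
\bU(0,x_1)=U_0(x),\smallskip\\
(ii) & \bU(t,x_1)\in K\quad\text{whenever }x_1\geq X(t),\smallskip\\
(iii) & Z(t)\in\partial K .
\end{array}
\right.  \tag{$W$}\label{W}
\end{equation}
Behind the front $x_1=X(t)$ the wave $\bU$ may leave $K$.

Let $U$ be a continuous solution near the origin. We use the notation
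\begin{equation}
\begin{array}{c}
D=U-\bU,\qquad W=g(U)-g(\bU),\qquad\Phi_j=f_j(U)-f_j(\bU),\medskip\\
E=\eta(U)-\eta(\bU)-\bU\cdot W,\qquad P_j=q_j(U)-q_j(\bU)-\bU\cdot\Phi_j .
\end{array}
\label{notation}
\end{equation}
By Lemma \ref{relative} (Annex 6.1), if $\Theta$ is a test function supported
near the origin and $\zeta=\zeta(t)$ is a smooth function with $\bU+\zeta\in K$
on $\supp\Theta$, then
\begin{equation}
0\leq\iint\Big[(E-\zeta\cdot W)\partial_t\Theta
+\sum_j(P_j-\zeta\cdot\Phi_j)\partial_j\Theta
+(R-\zeta'\cdot W)\Theta\Big]. \label{RE}
\end{equation}
Here $|R|\leq C|D|^2$, $E\geq C^{-1}|D|^2$ and
\begin{equation}
E=\tfrac12D\cdot g'(\bU)D+O(|D|^3),\qquad
P_j=\tfrac12D\cdot f_j'(\bU)D+O(|D|^3). \label{taylor}
\end{equation}

We first show that a continuous solution cannot perturb the region ahead of the
front.

\begin{lemma}\label{ahead}
Near the origin, $U=\bU$ at all points with $t\geq0$ and $x_1\geq X(t)$.
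\end{lemma}

\begin{proof}
Fix $\rho>0$ so small that $U$ is defined and (\ref{W}) holds on a
neighbourhood, relative to $\{t\geq0\}$, of the set $\{t\geq0,\ t+|x|\leq\rho\}$.
For $\Lambda\geq1$ put
\[
y=x_1-X(t),\qquad\phi=\rho-|x|-\Lambda t,\qquad\psi=y\phi,
\]
and consider the compact sets $\cT=\{t\geq0,\ y\geq0,\ \phi\geq0\}$ and
$\cT_s=\cT\cap\{\psi\geq s\}$. Almost everywhere in $\cT$, with all matrices
evaluated at $\bU$,
\[
M:=g'\partial_t\psi+\sum_jf_j'\partial_j\psi
=\phi\,(f_1'-X'g')-y\Big(\Lambda g'+\sum_j\frac{x_j}{|x|}f_j'\Big).
\]
We have $f_1'\leq c(\bU)g'$ and $|c(\bU)-X'|\leq Cy$. Hence we can fix
$\Lambda>\sup|X'|$ so large that $M\leq-y\,g'$ in $\cT$.

\medskip
\noindent\textbf{Step 1.} \textit{There is $a_0>0$ with the following property:
if $s>0$ and $|D|\leq a_0s$ on $\cT_s$, then $D=0$ on $\cT\cap\{\psi>s\}$.}

Take $\zeta=0$ and $\Theta=e^{-\kappa t}(\psi-s)_+\mathbf 1_{\cT}$ in
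(\ref{RE}), where $\kappa$ is such that $R\leq\kappa E$. This is allowed by
(\ref{W}-$ii$). Since $y\geq s/\rho$ on $\cT_s$, (\ref{taylor}) gives
\begin{align*}
0&\leq\iint_{\cT\cap\{\psi>s\}}e^{-\kappa t}\Big(\tfrac12D\cdot MD+C|D|^3\Big)\\
&\leq\iint_{\cT\cap\{\psi>s\}}e^{-\kappa t}\big(-C^{-1}s+C|D|\big)|D|^2 .
\end{align*}
The assertion follows.

\medskip
\noindent\textbf{Step 2.} \textit{Conclusion.}

Let $s_0$ be the infimum of the numbers $s>0$ such that $D=0$ on
$\cT\cap\{\psi>s\}$, and suppose that $s_0>0$. Consider a point of $\cT$ where
$\psi=s_0$. If $t=0$, then $D=0$ there by the initial condition. If $t>0$, we
decrease $t$ while keeping $y$ and $x'$ fixed. Since $\Lambda>|X'|$, this
strictly increases $\phi$, and hence $\psi$. So $D=0$ at this point by
continuity.

Thus $D=0$ on $\cT_{s_0}$. By compactness, $\sup_{\cT_s}|D|\to0$ as
$s\uparrow s_0$. Step 1 then applies to some $s<s_0$, which is a contradiction.
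Therefore $s_0=0$, and $D=0$ on $\cT\cap\{\phi>0\}$ by continuity.
\end{proof}

Along the front we write $c,r,\nu,\theta$ for the values of these functions at
$Z(t)$, and we define
\[
b(t)=-\nu\cdot\partial_1\bU(t,X(t)).
\]
The next estimate is the main step of the paper.

\begin{proposition}\label{key}
Assume (\ref{W}), and suppose that $\theta(t)>0$ and $b(t)>0$ for all small
$t>0$. If (\ref{P}) has a continuous solution near the origin, then there is a
constant $C$ such that, for all small $\tau>0$,
\begin{equation}
\tau\min_{[\tau,2\tau]}b\leq C\max_{[\tau,2\tau]}\theta . \label{necessary}
\end{equation}
\end{proposition}

\begin{proof}
Constants denoted by $C$, or implied by the symbol $O$, are independent of the
parameters $\tau,\eps,\delta$ chosen below. At the point $Z(t)$, put
\[
B=c\,g'-f_1',\qquad\cS=F_1'''-c\,G''' ,
\]
where $\cS$ is regarded as a symmetric trilinear form. We have $Br=0$. By Lemma
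\ref{algebra} (Annex 6.2), there are $c_0,\eps_0>0$ and a smooth function
$\ell(t)$ such that, for small $t$,
\begin{gather}
\xi\cdot B\xi+\eps\,\cS(r,\xi,\xi)\geq2c_0\eps|\xi|^2
\quad\text{for all }\xi\in\R^n,\ 0<\eps\leq\eps_0,\label{coercive}\\
B\ell=\nu+\theta\,g'r .\label{ell}
\end{gather}

\noindent\textbf{Step 1.} \textit{Choice of the test functions.}

Fix a small $\tau\in(0,1)$, and let $b_0=\min_{[\tau,2\tau]}b$ and
$\theta_0=\max_{[\tau,2\tau]}\theta$. On the compact interval $[\tau,2\tau]$ we
have $\nu\cdot r<0$. Hence we can fix $\eps\in(0,\eps_0]$ such that
\[
Z(t)+\eps r(t)\in\operatorname{int}K\qquad\text{for }\tau\leq t\leq2\tau .
\]
With $\tau$ and $\eps$ fixed, we shall let $\delta\downarrow0$. Put
\[
z=X(t)-x_1,\qquad
\psi(t,x')=1-\frac4{\tau^2}\Big(\big(t-\tfrac32\tau\big)^2+|x'|^2\Big),\qquad
a=\frac\delta{\theta_0\tau},
\]
and
\[
\Theta=(\delta\psi-|z|)_+,\qquad\zeta=\eps\,(r+a\ell).
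\]
On $\supp\Theta$ we have $\tau\leq t\leq2\tau$ and $|z|\leq\delta$. Therefore
$\bU+\zeta=Z+\eps r+O(\delta+a)$ belongs to $K$ when $\delta$ is small, and
(\ref{RE}) applies. We also take $\delta$ so small that $a\leq1$, which gives
$|\zeta|+|\zeta'|\leq C\eps$.

By Lemma \ref{ahead}, $D=0$ where $z\leq0$. The integral in (\ref{RE}) thus
reduces to the lens
\[
L_\delta=\{0<z<\delta\psi\}.
\]
Since $D$ is continuous and vanishes on the front,
\begin{equation}
\omega_\delta:=\sup_{L_\delta}|D|\longrightarrow0\qquad
\text{as }\delta\downarrow0. \label{modulus}
\end{equation}

\noindent\textbf{Step 2.} \textit{Expansion of the integrand.}

In $L_\delta$ we have $0\leq\Theta\leq\delta$ and
\[
\partial_t\Theta=-c+O(\delta/\tau),\qquad\partial_1\Theta=1,\qquad
\partial_j\Theta=O(\delta/\tau)\quad(j\geq2).
\]
So the integrand $\mathcal I$ of (\ref{RE}) is
\[
\mathcal I=(P_1-cE)-\zeta\cdot(\Phi_1-cW)
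+O\Big(\frac\delta\tau\big(|D|^2+\eps|D|\big)\Big).
\]
Since $|\bU-Z|\leq C\delta$, Taylor's formula gives
\begin{align*}
P_1-cE&=-\tfrac12D\cdot BD+O\big((\delta+|D|)|D|^2\big),\\
\Phi_1-cW&=-BD+\tfrac12\cS(\cdot,D,D)+O\big(\delta|D|+|D|^3\big).
\end{align*}
We have $r\cdot BD=0$, and therefore
\begin{align*}
\mathcal I={}&-\tfrac12\big[D\cdot BD+\eps\,\cS(r,D,D)\big]+\eps a\,\ell\cdot BD\\
&+O\Big(\big(\tfrac\delta\tau+a+\omega_\delta\big)|D|^2\Big)
+O\Big(\eps\tfrac\delta\tau|D|\Big).
\end{align*}
By (\ref{coercive}), the first term is at most $-c_0\eps|D|^2$. By
(\ref{modulus}), the first error term is at most $\frac12c_0\eps|D|^2$ once
$\delta$ is small. Hence
\begin{equation}
\frac{\mathcal I}\eps\leq-\frac{c_0}2|D|^2+a\,\ell\cdot BD
+C\frac\delta\tau|D|\qquad\text{in }L_\delta. \label{I}
\end{equation}

\noindent\textbf{Step 3.} \textit{Use of the constraint.}

Since $U\in K$ and $K$ is convex, $\nu\cdot(U-Z)\leq0$. Also
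$\bU=Z-z\,\partial_1\bU(t,X(t))+O(z^2)$. Consequently
\[
\nu\cdot D\leq\nu\cdot(Z-\bU)\leq-b_0z+C\delta^2 .
\]
By (\ref{ell}) and the symmetry of $B$, it follows that
\[
\ell\cdot BD\leq-b_0z+C\delta^2+C\theta_0|D| .
\]
We insert this in (\ref{I}) and recall that $a\theta_0=\delta/\tau$. Young's
inequality then eliminates $D$:
\[
\frac{\mathcal I}\eps\leq-ab_0z+Ca\delta^2+C\frac{\delta^2}{\tau^2}
\qquad\text{in }L_\delta .
\]
The mean value of $z$ over $L_\delta$ equals $\kappa_d\delta$, where
$\kappa_d=\int\psi_+^2\big/\big(2\int\psi_+\big)>0$ depends only on $d$. The
mean value of $\mathcal I$ is nonnegative by (\ref{RE}). Thus
\[
\kappa_d\frac{b_0\delta^2}{\theta_0\tau}\leq
C\frac{\delta^3}{\theta_0\tau}+C\frac{\delta^2}{\tau^2}.
\]
Dividing by $\delta^2$ and letting $\delta\downarrow0$, we obtain
(\ref{necessary}).
\end{proof}

\section{Nonexistence of continuous solutions}

By Proposition \ref{key}, it suffices to construct data and a wave $\bU$ which
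satisfy (\ref{W}) and, for some $C$ and all small $t>0$,
\begin{equation}
b(t)\geq C^{-1}t,\qquad0<\theta(t)\leq Ct^3. \label{goal}
\end{equation}
Indeed, (\ref{necessary}) would then give $\tau^2\leq C'\tau^3$ for all small
$\tau$.

Both constructions depend on an amplitude $\alpha\in(0,1]$ and are carried out
on a neighbourhood $\mathcal N$ of the origin of $\R^2$ which is independent of
$\alpha$. They give $\bU(0,x_1)\in K\cap\cO$ for $(0,x_1)\in\mathcal N$, and
$\bU\to U_*$ in $C^\infty(\mathcal N)$ as $\alpha\to0$. We fix
$\chi\in C_c^\infty(\mathcal N\times\R^{d-1})$ with $0\leq\chi\leq1$ and
$\chi=1$ near the origin, and we set
\begin{equation}
U_0=U_*+\chi(0,\cdot)\big(\bU(0,\cdot)-U_*\big),\qquad
h=\chi\,\big(\partial_tg(\bU)+\partial_1f_1(\bU)\big). \label{data}
\end{equation}
Then $U_0$ takes values in $K\cap\cO$ by convexity, and (\ref{W}-$i$) holds.
Moreover, $U_0-U_*$ and $h$ tend to zero in every $C^N$ norm as $\alpha\to0$.

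\subsection{General systems}

\begin{proof}[Proof of Theorem \ref{general}]
Let $Z(t)=\mathcal Z(\alpha t^3)$ and $X(t)=\int_0^tc(Z(s))\,ds$. With
$y=x_1-X(t)$, define
\[
\bU(t,x_1)=Z(t)-\alpha\,y\,(y+t)\,\nu(Z(t)).
\]
Then $\bU(t,X(t))=Z(t)\in\partial K$, so $X$ is the characteristic of Section
3. On a small neighbourhood $\mathcal N$ we have $\bU\in\cO$, and $\bU\in K$
wherever $y(y+t)\geq0$. This covers the line $t=0$ and the region
$\{t\geq0,\ y\geq0\}$. Hence (\ref{W}) holds for the data (\ref{data}).
Finally $b(t)=\alpha t$, and $(H_4)$ gives
$0<\theta(\mathcal Z(\alpha t^3))\leq Ct^3$ for small $t>0$. This is
(\ref{goal}).

Suppose now that $n\geq2$ and that $K\subset\cO$ is compact. By $(H_3)$,
$\nabla c$ does not vanish. So the minimum of $c$ over $K$ is attained at a
point of $\partial K$, where $\nabla c=-\lambda\nu$ with $\lambda>0$. At this
point $\theta=\nabla c\cdot r/\lambda>0$. In the same way, $\theta<0$ at a
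maximum point of $c$. Since $\partial K$ is connected, a smooth path in
$\partial K$ leads from the maximum point to the minimum point. We translate
and rescale its parameter so that the last zero of $\theta$ occurs at $s=0$.
This gives $(H_4)$.
\end{proof}

\subsection{The Prandtl--Reuss equations}

\begin{proof}[Proof of Theorem \ref{plastic}]
A continuous solution stays close to $U_0(0)=U_*$ near the origin. We may
therefore restrict $p$ to an interval around $p_*$ on which $e''\neq0$.

\medskip
\noindent\textbf{Step 1.} \textit{The fastest field.}

For $r=(r_v,r_p,r_S)$, the equation $f_1'r=c\,g'r$ reads
\[
r_p\mathbf i-r_S\mathbf i=c\,r_v,\qquad
r_v\cdot\mathbf i=c\,e'(p)\,r_p,\qquad
-\dev\frac{r_v\otimes\mathbf i+\mathbf i\otimes r_v}2=\frac c{2\mu}r_S .
\]
If $c\neq0$, elimination of $r_p$ and $r_S$ gives
\[
c^2r_v=\mu r_v+\Big(\frac1{e'(p)}+\frac\mu3\Big)(r_v\cdot\mathbf i)\,\mathbf i .
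\]
So the largest root is simple, and it is given, with its eigenvector, by
\[
c(p)=\Big(\frac1{e'(p)}+\frac{4\mu}3\Big)^{1/2},\qquad
r=\lambda\Big(\mathbf i,\ \frac1{c\,e'},\ -\frac{2\mu}c\dev(\mathbf i\otimes\mathbf i)\Big),
\]
where $\lambda=\lambda(p)\neq0$ is the normalizing factor. We find
$\nabla c\cdot r=-\lambda e''/(2c^2e'^3)$. Thus $(H_3)$ holds, and $\lambda$
has the sign $\iota=-\operatorname{sign}e''(p_*)$. On $\partial K$ we have
$\nu=(0,0,S/|S|)$, and hence
\begin{equation}
\theta=\frac{2\mu\lambda}{c\,|S|}\,S_{11}. \label{thetaPR}
\end{equation}

\noindent\textbf{Step 2.} \textit{A shear wave in a prestressed body.}

Write $x$ for $x_1$ and $c_s=\sqrt\mu$. We look for $\bU=(v,p,S)$ in the form
\[
v=w(t,x)\,\mathbf j,\qquad p=p_*+s(x),\qquad
S=s(x)\operatorname{diag}\big(1,-\tfrac12,-\tfrac12\big)+\sigma(t,x)J ,
\]
with $s(x)=\iota\alpha x^3$. The unconstrained equations reduce to
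$\partial_tw=\partial_x\sigma$ and $\partial_t\sigma=\mu\,\partial_xw$. For any
smooth function $A$, they are solved by
\begin{align*}
\sigma&=\sigma_*+\alpha\big[(x+c_st)^2+A(x-c_st)\big],\\
w&=\frac\alpha{c_s}\big[(x+c_st)^2-A(x-c_st)\big].
\end{align*}
With $Y(x)=\big(\sigma_*^2-\frac34s(x)^2\big)^{1/2}$, we have
\begin{equation}
|S|^2=2\sigma_*^2+2(\sigma^2-Y^2). \label{S2}
\end{equation}
So, for $\sigma>0$, the constraint is $\sigma\leq Y$.

The front solves $X'=c(p_*+s(X))$, $X(0)=0$, and does not depend on $A$. Its
initial speed $c_*=c(p_*)$ exceeds $c_s$. Hence $t\mapsto X(t)-c_st$ is
invertible near $0$, and we may define $A$ by
\[
A\big(X(t)-c_st\big)=\frac{Y(X(t))-\sigma_*}\alpha-\big(X(t)+c_st\big)^2 .
\]
This says precisely that $\sigma=Y$ on the front, which is (\ref{W}-$iii$). The
functions $X$, $(Y-\sigma_*)/\alpha$ and $A$ depend smoothly on
$\alpha\in[0,1]$. Therefore the expansions below are uniform in $\alpha$, and
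$\bU\to U_*$ in $C^\infty$ as $\alpha\to0$. If $e$ is analytic, then so are
$X$, $A$ and $\bU$.

\medskip
\noindent\textbf{Step 3.} \textit{Verification of (\ref{W}-$ii$) and (\ref{goal}).}

Let $\varkappa=(c_*+c_s)/(c_*-c_s)>1$. Since $(Y-\sigma_*)/\alpha=O(x^6)$, we
have $A(\xi)=-\varkappa^2\xi^2+O(|\xi|^3)$. Up to terms of third order in
$(t,x)$, the function $(\sigma-Y)/\alpha$ therefore equals
\[
(x+c_st)^2-\varkappa^2(x-c_st)^2
=-(\varkappa^2-1)(x-c_*t)\Big(x-\frac\mu{c_*}t\Big).
\]
It also vanishes on the curve $x=X(t)$. Hence
\[
\sigma-Y=-\alpha(\varkappa^2-1)\big(x-X(t)\big)\,\Gamma(t,x),\qquad
\Gamma=x-\frac\mu{c_*}t+O(t^2+x^2),
\]
with $\Gamma$ smooth. On a small neighbourhood $\mathcal N$ we have
$x\,\Gamma(0,x)\geq0$, so $\bU(0,\cdot)\in K$. Since $\mu/c_*<c_*$, we also
have
\[
\Gamma(t,x)\geq C^{-1}(t+x)\qquad\text{for }t\geq0,\ x\geq X(t).
\]
This gives (\ref{W}-$ii$). By (\ref{S2}), on the front,
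\[
b(t)=-\partial_x|S|
=\frac{\sqrt2\,Y}{\sigma_*}\,\alpha(\varkappa^2-1)\,\Gamma(t,X(t))
\geq C^{-1}\alpha t .
\]
Finally $S_{11}=\iota\alpha X(t)^3$ on the front, so (\ref{thetaPR}) gives
$0<\theta(t)\leq Ct^3$ for small $t>0$. Thus (\ref{goal}) holds.

The source in (\ref{data}) vanishes, because $\bU$ solves the unconstrained
equations. The argument applies both with $d=3$ and with $d=1$.
\end{proof}

\begin{remark}
Linear hardening does not remove the obstruction. Add a back stress $S^b$ and
an isotropic hardening variable $\kappa$, add a positive definite quadratic
form in $(S^b,\kappa)$ to $G$, and take
$K=\{|S-S^b|\leq\sqrt2\,\sigma_*+\kappa\}$. The same wave $\bU$, with $S^b=0$
and $\kappa=0$, satisfies (\ref{W}). The functions $b$ and $\theta$ are both
divided by $\sqrt3$, so (\ref{goal}) still holds.
\end{remark}

\section{Existence and uniqueness for transversal constraints}

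We penalize the constraint, as in \cite{BMS}. Condition (\ref{trans}) allows us
to weight the two wave strengths so that the penalty obeys a maximum principle.
A similar sign structure is used for $2\times2$ relaxation systems by Natalini
\cite{Na}.

\medskip
\begin{proof}[Proof of Theorem \ref{positive}]
Write $f=f_1$. Since $\cO$ is convex, we can choose $r_1,r_2$ smooth on $\cO$,
with $r_i\cdot g'r_j=\delta_{ij}$.

\medskip
\noindent\textbf{Step 1.} \textit{The approximating problem.}

Let $\mathcal C_0\subset K\cap\cO$ be the closed convex hull of $U_0(\R)$, and
let $\mathcal C\subset\cO$ be a compact neighbourhood of $\mathcal C_0$. Let
$\gamma$ be the signed distance to $\partial K$, positive outside $K$. For a
small $\varrho>0$, the function $\gamma$ is smooth near the compact set
$\Sigma=\mathcal C\cap\{|\gamma|\leq\varrho\}$, and $\nu:=\nabla\gamma$
satisfies (\ref{trans}) there. Choose smooth functions $\omega_i>0$ on $\cO$
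with $\omega_i=|\nu\cdot r_i|$ on $\Sigma$.

Let $\beta\in C^\infty(\R)$ be nondecreasing, with $\beta(s)=0$ for $s\leq0$
and $\beta(s)=s$ for $s\geq1$. On
$\cO'=\operatorname{int}\mathcal C\cap\{\gamma<\varrho\}$ define the smooth
field $m_\eps=\beta(\gamma/\eps)\,\nu$, equal to zero in $K$. Consider
\begin{equation}
g'(U)\partial_tU+f'(U)\partial_xU+m_\eps(U)=h^\eps,\qquad
U(0,\cdot)=U_0^\eps, \label{pen}
\end{equation}
where $h^\eps$ and $U_0^\eps$ are mollifications of $h$ and $U_0$. The function
$U_0^\eps$ takes values in $\mathcal C_0$. Let $U=U^\eps$ be the maximal
classical solution with values in $\cO'$ (Annex 6.3), and put
\[
w_i=r_i\cdot g'(U)\partial_xU,\qquad p_i=\omega_i(U)\,w_i,\qquad
M(t)=\max_i\sup_x|p_i(t,x)| .
\]
Then $\partial_xU=w_1r_1+w_2r_2$, and $M(0)\leq M_0$ with $M_0$ independent of
$\eps$. In Steps 2 and 3 we work on a time interval $[0,t_1]$ on which
$M\leq M_0+1$. The constants $C,C_1,C_2$ are independent of $\eps$ and $t_1$.

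\medskip
\noindent\textbf{Step 2.} \textit{Boundedness of the penalty.}

We have $|\partial_xU|\leq C$. At points where $\gamma(U)>0$, (\ref{pen}) gives
\[
\partial_t\gamma(U)=\nu\cdot\partial_tU
\leq C-\big(\nu\cdot(g')^{-1}\nu\big)\,\beta(\gamma(U)/\eps).
\]
The right-hand side is negative when $\gamma(U)\geq C_1\eps$, for a suitable
$C_1\geq1$. Since $\gamma(U_0^\eps)\leq0$, it follows that
\begin{equation}
\gamma(U)\leq C_1\eps,\qquad|m_\eps(U)|\leq C_1,\qquad|\partial_tU|\leq C.
\label{penbound}
\end{equation}

\noindent\textbf{Step 3.} \textit{Boundedness of the gradient.}

Differentiate (\ref{pen}) in $x$ and take the scalar product with $r_i$. We
have
\[
m_\eps'=\eps^{-1}\beta'(\gamma/\eps)\,\nu\otimes\nu+\beta(\gamma/\eps)\,\nabla\nu .
\]
By (\ref{penbound}), the first of these two terms is the only unbounded
coefficient in the resulting equation. Thus
\[
(\partial_t+c_i\partial_x)w_i
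=-\eps^{-1}\beta'(\gamma/\eps)\,(\nu\cdot r_i)\sum_j(\nu\cdot r_j)w_j+O(1).
\]
Where $\beta'\neq0$ we have $U\in\Sigma$, and so $\nu\cdot r_j=\pm\omega_j$.
After multiplication by $\omega_i$ we obtain, for $j\neq i$,
\[
(\partial_t+c_i\partial_x)p_i=-\kappa_i\,(p_i\pm p_j)+R_i,\qquad
0\leq\kappa_i\leq\frac C\eps,\qquad|R_i|\leq C_2 ,
\]
with $\kappa_i=\eps^{-1}\beta'(\gamma/\eps)\,\omega_i^2$. Put
\[
u_i=|p_i|-M_0-C_2t,\qquad N(t)=\big(M(t)-M_0-C_2t\big)_+ .
\]
Along an $i$-characteristic, wherever $u_i>0$,
\[
\frac{du_i}{dt}\leq\kappa_i\,(N-u_i)\leq\frac C\eps N .
\]
Since $u_i\leq0$ at $t=0$, we get $N(t)\leq C\eps^{-1}\int_0^tN$. Gronwall's
lemma gives $N=0$, that is,
\begin{equation}
M(t)\leq M_0+C_2t\qquad\text{on }[0,t_1]. \label{Mbound}
\end{equation}

\noindent\textbf{Step 4.} \textit{Passage to the limit.}

Take $\eps$ so small that $C_1\eps\leq\varrho/2$. Choose $T>0$, independent of
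$\eps$, such that $C_2T\leq1/2$ and such that the bound on $\partial_tU$ in
(\ref{penbound}) keeps $U$ in a compact subset of
$\operatorname{int}\mathcal C$ up to time $T$. As long as $t\leq T$ and
$M\leq M_0+1$, the solution stays in a compact subset of $\cO'$, and
(\ref{Mbound}) gives $M\leq M_0+1/2$. The function $M$ is continuous. By the
continuation principle, $U^\eps$ therefore exists on $[0,T]$, and it is
Lipschitz uniformly in $\eps$.

A subsequence converges locally uniformly to a Lipschitz function $U$, which
takes values in $K$ by (\ref{penbound}). The convexity of $K$ gives
$(U^\eps-k)\cdot m_\eps(U^\eps)\geq0$ for $k\in K$. Hence $U^\eps$ satisfies
(\ref{weak}) with the data $(U_0^\eps,h^\eps)$, and in the limit $U$ satisfies
(\ref{weak}).

\medskip
\noindent\textbf{Uniqueness.} Let $\bar m=h-\partial_tg(U)-\partial_xf(U)$.
Since $U$ is Lipschitz, (\ref{weak}) implies that $(U-k)\cdot\bar m\geq0$
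almost everywhere, first for $k$ in a countable dense subset of $K$ and then
for all $k\in K$. In particular $(\tilde U-U)\cdot\bar m\leq0$.

Apply Lemma \ref{relative} to the weak solution $\tilde U$, with $\bU=U$ and
$\zeta=0$. Choose $\Lambda$ and $\kappa$ such that $|P_1|\leq\Lambda E$ and
$R\leq\kappa E$, and take $\Theta=\varphi(t)\Theta_0$, where $\varphi\geq0$ is
Lipschitz with compact support in $[0,T)$ and
\[
\Theta_0=e^{-\kappa t}\min\big\{1,\ (\rho+1+\Lambda(T-t)-|x|)_+\big\}.
\]
Then $E\partial_t\Theta_0+P_1\partial_x\Theta_0+R\Theta_0\leq0$, and so
\[
-\iint\varphi'E\,\Theta_0\leq\varphi(0)\int(E\,\Theta_0)\big|_{t=0}.
\]
Letting $\varphi$ approximate $\mathbf 1_{[0,t]}$, and recalling that $E$ is
comparable to $|\tilde U-U|^2$, we obtain (\ref{stab}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
Sufficiency is Theorem \ref{positive}. Suppose that $\nu\cdot r_2$ vanishes at
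a point of $\partial K\cap\cO$. Then $\theta$ changes sign there, so $(H_4)$
holds for one of the two orientations of $\partial K$, and Theorem
\ref{general} applies. If $\nu\cdot r_1$ vanishes, we first change $x$ into
$-x$, which makes the first field the fastest one.
\end{proof}

\section{Annex}

\subsection{The relative energy inequality}

The following lemma is the inequality of \cite{Da,Di}, adapted to Definition
\ref{def}. The reference function $\bU$ need not take values in $K$.

\begin{lemma}\label{relative}
Assume $(H_1)$ and $(H_2)$, and let $U$ be a weak solution in $Q$. Let
$\bU:Q\to\cO$ be locally Lipschitz, and put
\[
\bar m=h-\partial_tg(\bU)-\sum_j\partial_jf_j(\bU).
\]
Let $\Theta$ be a test function, and let $\zeta$ be Lipschitz near
$\supp\Theta$, with $\bU+\zeta\in K$ on $\supp\Theta$. Then, with the notation
(\ref{notation}),
\begin{align*}
0\leq{}&\iint_Q\Big[(E-\zeta\cdot W)\partial_t\Theta
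+\sum_j(P_j-\zeta\cdot\Phi_j)\partial_j\Theta\Big]
+\int_\omega\big[(E-\zeta\cdot W)\Theta\big]_{t=0}\\
&+\iint_Q\Big[R-W\cdot\partial_t\zeta-\sum_j\Phi_j\cdot\partial_j\zeta
+(D-\zeta)\cdot\bar m\Big]\Theta ,
\end{align*}
where $U$ is replaced by $U_0$ at $t=0$, and
\[
R=\big(g'(\bU)D-W\big)\cdot\partial_t\bU
+\sum_j\big(f_j'(\bU)D-\Phi_j\big)\cdot\partial_j\bU .
\]
Locally in $Q$ we have $|R|+|P_j|\leq C|D|^2$ and
$C^{-1}|D|^2\leq E\leq C|D|^2$, and (\ref{taylor}) holds.
\end{lemma}

\begin{proof}
Let $V=\bU+\zeta$. Take a smooth partition of unity $(\chi_i)$ with supports of
diameter at most $1/N$, bounded overlap and $|\nabla\chi_i|\leq CN$. For each
$i$ with $\Theta\chi_i\not\equiv0$, choose a point $z_i\in\supp(\Theta\chi_i)$,
and write (\ref{weak}) with $k=V(z_i)$ and the test function $\Theta\chi_i$. We
sum over $i$. The functions $\sum_iV(z_i)\chi_i\Theta$ are uniformly Lipschitz
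and converge uniformly to $V\Theta$ as $N\to\infty$, so their derivatives
converge weakly-$*$ in $L^\infty$. In the limit,
\begin{align*}
&\iint\Big[\eta(U)\partial_t\Theta+\sum_jq_j(U)\partial_j\Theta
+(U-V)\cdot h\,\Theta\Big]
+\int\big(\eta(U_0)-V\cdot g(U_0)\big)\Theta\big|_{t=0}\\
&\qquad-\iint\Big[g(U)\cdot\partial_t(V\Theta)
+\sum_jf_j(U)\cdot\partial_j(V\Theta)\Big]\geq0 .
\end{align*}
We have $\nabla\eta(U)=g'(U)U$ and $\nabla q_j(U)=f_j'(U)U$. By the chain rule,
the same relation therefore holds with equality when $U,U_0,h$ are replaced by
$\bU$, $\bU(0,\cdot)$ and $\bar h=h-\bar m$. We subtract the two relations and
use
\[
(U-V)\cdot h-(\bU-V)\cdot\bar h=D\cdot\bar h+(D-\zeta)\cdot\bar m .
\]
By the symmetry of $g'$ and $f_j'$,
\[
D\cdot\bar h=g'(\bU)D\cdot\partial_t\bU+\sum_jf_j'(\bU)D\cdot\partial_j\bU ,
\]
and the stated inequality follows. The last assertions follow from Taylor's
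formula and the identities
\[
E=\int_0^1s\,D\cdot g'(\bU+sD)D\,ds,\qquad
P_j=\int_0^1s\,D\cdot f_j'(\bU+sD)D\,ds .
\]
\end{proof}

\subsection{Consequences of genuine nonlinearity}

\begin{lemma}\label{algebra}
Assume $(H_1)$--$(H_3)$, and put $B=c\,g'-f_1'$ and $\cS=F_1'''-c\,G'''$. On
each compact subset of $\cO$, (\ref{coercive}) holds for some $c_0,\eps_0>0$.
Equation (\ref{ell}) has a solution $\ell$ which is smooth on
$\partial K\cap\cO$.
\end{lemma}

\begin{proof}
Since $c$ is the largest root and is simple, $B$ is nonnegative and its kernel
is $\R r$. Differentiating the identity $r\cdot(f_1'-c\,g')r=0$ in the
direction $r$, we find
\[
\cS(r,r,r)=\nabla c\cdot r>0 .
\]
Write $\xi=sr+\xi'$ with $\xi'\cdot g'r=0$. On a compact set,
\[
\xi\cdot B\xi\geq C^{-1}|\xi'|^2,\qquad
\cS(r,\xi,\xi)\geq C^{-1}s^2-C|\xi'|^2 .
\]
This gives (\ref{coercive}) for small $\eps$.

The matrix $B+g'r\otimes g'r$ is positive definite, so we may define
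\[
\ell=(B+g'r\otimes g'r)^{-1}(\nu+\theta\,g'r).
\]
We have $r\cdot(\nu+\theta g'r)=0$. Taking the scalar product of the equation
for $\ell$ with $r$ gives $g'r\cdot\ell=0$, and (\ref{ell}) follows.
\end{proof}

\subsection{Classical solutions in one space variable}

In Section 5 we use the following classical result; see \cite[Chapter 1]{LY}.
Consider a strictly hyperbolic system
\[
\partial_tU+A(U)\partial_xU=a(t,x,U)
\]
with coefficients which are smooth for $U$ in an open set $\cO'$. Assume that
$a$ and its derivatives are bounded when $U$ ranges over a compact subset of
$\cO'$. Let the initial function be smooth, with bounded derivatives and with
values in a compact subset of $\cO'$. Then there is a unique maximal $C^2$
solution, and its first and second derivatives are bounded on compact time
intervals. It can be continued as long as $U$ stays in a compact subset of
$\cO'$ and $\partial_xU$ stays bounded.

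\end{document}
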